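# A short proof of the Feichtner–Müller subdivision theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feichtner and Müller proved that enlarging a building set in a finite atomic meet-semilattice changes the nested set fan by stellar subdivisions. It follows that nested set complexes are homeomorphic to the order complex. We give a short proof from the definitions. The idea is to describe the *non-faces* of the nested set complex by joins alone, without antichains. A stellar subdivision replaces an element by its factors, and this substitution preserves joins. The proof does not need atomicity, and it also shows that the nested set fan is a fan.

## 1. Statement and background

Let $L$ be a finite meet-semilattice with least element $0$, and put $L^+=L\setminus\{0\}$. For $T\subseteq L$ write $T_{\le x}=\{t\in T: t\le x\}$. For $G\subseteq L^+$, the maximal elements of $G_{\le x}$ are the *factors* of $x$, and they form the set $F_G(x)$.

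Following Feichtner and Kozlov [FK], $G$ is a *building set* if for every $x\in L^+$, with $F_G(x)=\{b_1,\dots,b_k\}$, there is a poset isomorphism
$$
[0,b_1]\times\dots\times[0,b_k]\longrightarrow[0,x]
\quad\text{with}\quad (0,\dots,b_i,\dots,0)\mapsto b_i \ \text{ for all } i.
$$
A set $S\subseteq G$ is *nested* if, for every antichain in $S$ with at least two elements, the join exists and does not lie in $G$. The nested sets form a simplicial complex $\mathcal N(G)$. The set $L^+$ is a building set, and $\mathcal N(L^+)$ is the order complex $\Delta(L^+)$, whose faces are the chains.

Let $J$ be the set of *join-irreducibles*, the elements of $L^+$ that are not joins of strictly smaller elements. By induction, $x=\bigvee J_{\le x}$ for every $x\in L$. Let $v_x\in\mathbb R^J$ be the indicator vector of $J_{\le x}$, and put
$$
\Sigma(G)=\{\operatorname{cone}(v_x:x\in S)\;:\;S\in\mathcal N(G)\}.
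$$
If $L$ is atomic, then $J$ is the set of atoms and $\Sigma(G)$ is the nested set fan of [FY, FM].

**Theorem.** *Let $H\subseteq G$ be building sets in a finite meet-semilattice $L$. List $G\setminus H$ as $g_1,\dots,g_m$ so that $g_i>g_j$ implies $i<j$.*

1. *$\mathcal N(G)$ is obtained from $\mathcal N(H)$ by successive stellar subdivisions at the faces $F_H(g_1),\dots,F_H(g_m)$, with new vertices $g_1,\dots,g_m$.*
2. *$\Sigma(H)$ and $\Sigma(G)$ are simplicial fans, and $\Sigma(G)$ is obtained from $\Sigma(H)$ by successive stellar subdivisions at $v_{g_1},\dots,v_{g_m}$. In particular, the two fans have the same support.*
3. *The nested set complex of every building set is homeomorphic to $\Delta(L^+)$.*

### Previous work

Building sets and nested sets come from the wonderful models of De Concini and Procesi [DP]. For atomic $L$, the theorem is due to Feichtner and Müller [FM, Theorem 4.2 and Corollary 4.3]. For general $L$, they obtain a homotopy equivalence in (3) by a separate argument using Quillen's fiber lemma [FM, Proposition 3.3].

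Their subdivision proof takes the fan property from Feichtner and Yuzvinsky [FY] and constructs a chain of intermediate building sets. It then identifies each new face poset with a combinatorial blowup. This last step is a case analysis of antichains, and it uses the structure theory of nested sets [FK, Propositions 2.5 and 2.8].

Čukić and Delucchi [CD, Proposition 2.4] proved (1) without atomicity in the case $G=L^+$, which gives (3). Lehmann [Le, Theorem 3.2] extended their analysis to posets. Both arguments analyze antichains. Both also use that every element above the new vertex is already in the building set, which is not true for general $G$. Dlugosch [Dl] studies subdivisions through a general theory of decomposition complexes. Backman and Danner [BD] construct intermediate building sets in arbitrary meet-semilattices. For a general pair $H\subseteq G$, the simplest earlier proof I know is the original one, which is still the one quoted in recent work [EFMPV, Proposition 5.2], [Ch].

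### What is new

The sequence of subdivisions is that of [FM]. The contribution here is the proof, which is simpler in three ways.

* **There is no case analysis of antichains.** Replacing an element by its factors can destroy an antichain. In a Boolean lattice, for example, it can turn $\{12,23\}$ into $\{1,2,23\}$. The proofs in [FM, CD, Le] repair this by sorting out which elements have become comparable. We use a description of non-faces that survives the substitution, so no repair and no structure theory of nested sets is needed.
* **The intermediate sets need not be shown to be building sets.** We use only elementary properties of $H$ and $G$ themselves.
* **The fan property is a conclusion.** It passes backwards along the subdivisions from the case of chains.

No outside result is used below.

## 2. Preliminaries

Adjoin a new greatest element $\infty$ to $L$, even if $L$ already has one. The result is a lattice, in which $\bigvee T=\infty$ means that $T\subseteq L$ has no join in $L$.

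The first lemma unpacks the definition of a building set. Its statements are standard; compare [DP], [FK, Section 2] and [BD, Section 2].

**Lemma 1.** *Let $G$ be a building set and $x\in L^+$.*

* (a) *We have $x=\bigvee F_G(x)$, and each element of $G_{\le x}$ lies below exactly one factor of $x$.*
* (b) *If $T\subseteq G$ and $\bigvee T=x$, then $\bigvee T_{\le b}=b$ for every factor $b$ of $x$.*
* (c) *If $y,z\in G\cup\{\infty\}$ and $y\wedge z\ne0$, then $y\vee z\in G\cup\{\infty\}$.*

*Proof.* Identify $[0,x]$ with the product, where joins and meets are computed coordinatewise. The factor $b_i$ agrees with $x$ in coordinate $i$ and is $0$ elsewhere. So the factors have join $x$ and pairwise meets $0$, which gives (a).

In (b), only the members of $T_{\le b_i}$ have a nonzero $i$th coordinate. So their join agrees with $x$ in coordinate $i$, and it is $0$ elsewhere.

In (c), suppose $y\vee z\neq\infty$. Then $y$ and $z$ each lie below a factor of $y\vee z$. These two factors have nonzero meet, so they coincide. This common factor is an upper bound for $y$ and $z$, so it equals $y\vee z$. ∎

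### Obstructions

Let $K$ be **any** subset of $L^+$. Call $T\subseteq K$ a *$K$-obstruction* if
$$
\bigvee T\in K\cup\{\infty\}\qquad\text{and}\qquad\bigvee T\notin T .
$$
The second condition says that all members of $T$ lie strictly below the join. Every obstruction has at least two elements.

*A subset of a building set $G$ is nested if and only if it contains no $G$-obstruction.* Indeed, an antichain violating the definition of a nested set is an obstruction. Conversely, the maximal elements of an obstruction have the same join, so they form an obstruction that is an antichain.

We may therefore extend our notation to arbitrary $K\subseteq L^+$. Let $\mathcal N(K)$ be the complex of subsets of $K$ that contain no $K$-obstruction, and let $\Sigma(K)$ be the corresponding collection of cones.

### Stellar subdivisions

Let $N$ be a simplicial complex on a vertex set $K$, let $B$ be a nonempty face, and let $g\notin K$ be a new vertex. For $S\subseteq K\cup\{g\}$, let $S^*$ be the result of replacing $g$ by $B$:
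$$
S^*=\begin{cases}(S\setminus\{g\})\cup B&\text{if } g\in S,\\ S&\text{if } g\notin S.\end{cases}
$$
In this notation, the usual definition of the stellar subdivision of $N$ at $B$ reads
$$
\operatorname{st}_B N=\{S\subseteq K\cup\{g\}\;:\;B\not\subseteq S\ \text{ and }\ S^*\in N\}.
$$
If $N$ is the complex of a simplicial fan with ray generators $v_x$, then the stellar subdivision of that fan at $v_g=\sum_{b\in B}v_b$ consists of the cones spanned by the faces of $\operatorname{st}_BN$.

## 3. Proof of part (1)

Put $K_i=H\cup\{g_1,\dots,g_i\}$, so that $K_0=H$ and $K_m=G$. Fix $i\geq1$ and write
$$
K=K_{i-1},\qquad g=g_i,\qquad K'=K\cup\{g\},\qquad B=F_H(g).
$$
We show that $\mathcal N(K')=\operatorname{st}_B\mathcal N(K)$.

By Lemma 1(a), $\bigvee B=g$. By the choice of order, $K_{\le g}=H_{\le g}$, and every element of $G$ strictly above $g$ lies in $K$. It follows that
$$
\text{if } x\in K\cup\{\infty\}\text{ and } x>b\text{ for some } b\in B,\quad\text{then}\quad g<x\vee g\in K\cup\{\infty\}. \tag{$\dagger$}
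$$
Indeed, $x\not\le g$ because $b$ is maximal in $K_{\le g}$. Also $x\wedge g\ge b>0$, so $x\vee g\in G\cup\{\infty\}$ by Lemma 1(c). Being strictly above $g$, it lies in $K\cup\{\infty\}$.

The join of a $K$-obstruction contained in $B$ would be an element $x\le g$ contradicting $(\dagger)$. So $B$ is a face of $\mathcal N(K)$. It remains to prove, for $S\subseteq K'$, that
$$
S\text{ contains a $K'$-obstruction}\iff B\subseteq S\ \text{ or }\ S^*\text{ contains a $K$-obstruction.}
$$

($\Rightarrow$) Let $T\subseteq S$ be a $K'$-obstruction with join $x$. The set $T^*\subseteq S^*$ also has join $x$, and its members lie strictly below $x$. So $T^*$ is a $K$-obstruction unless $x=g$.

If $x=g$, then $T=T^*\subseteq H$, and Lemma 1(b) gives $\bigvee T_{\le b}=b$ for all $b\in B$. Either $B\subseteq T\subseteq S$, or there is some $b\in B\setminus T$, and then $T_{\le b}\subseteq S^*$ is a $K$-obstruction.

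($\Leftarrow$) The set $B$ is a $K'$-obstruction, and so is every $K$-obstruction. We may therefore assume that $S^*$ contains a $K$-obstruction $T\not\subseteq S$. Then $g\in S$ and $T$ meets $B$, so $(\dagger)$ applies to $x=\bigvee T$. The set
$$
(T\setminus B)\cup\{g\}\subseteq S
$$
has join $x\vee g$. By $(\dagger)$, this join lies in $K\cup\{\infty\}$ and is strictly above $g$. It is strictly above every member of $T$, because $x$ is. So the displayed set is a $K'$-obstruction. ∎

## 4. Proof of parts (2) and (3)

For a complex $N$ on the vertex set $K$, let
$$
C(N)=\{w\in\mathbb R_{\ge0}^K:\operatorname{supp}w\in N\}.
$$
The points of $C(N)$ with coordinate sum $1$ form the geometric realization of $N$. For nested set complexes, $C(N)$ is the support of the "free nested set fan" of Frost and Lotter [FL], who also express the fan property as injectivity of a projection. The next lemma is the standard fact that a stellar subdivision is a subdivision.

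**Lemma 2.** *Let $p:\mathbb R^{K\cup\{g\}}\to\mathbb R^K$ be the linear map that fixes $e_x$ for $x\in K$ and sends $e_g$ to $\sum_{b\in B}e_b$. Then $p$ restricts to a homeomorphism $C(\operatorname{st}_BN)\to C(N)$.*

*Proof.* For $u\ge0$ we have $\operatorname{supp}p(u)=(\operatorname{supp}u)^*$. So $u\in C(\operatorname{st}_BN)$ if and only if $p(u)\in C(N)$ and $u_b=0$ for some $b\in B$. The nonnegative preimages of $w\in C(N)$ are
$$
w+t\Big(e_g-\sum_{b\in B}e_b\Big),\qquad 0\le t\le\min_{b\in B}w_b .
$$
Exactly one of them vanishes at some $b\in B$, namely the one with $t=\min_{b\in B}w_b$. It depends continuously on $w$. ∎

**Proof of (3).** After rescaling to coordinate sum $1$, the map $p$ is a homeomorphism of geometric realizations. Now apply (1) with $G=L^+$. ∎

**Proof of (2).** For $K\subseteq L^+$, define the linear map $\pi_K:\mathbb R^K\to\mathbb R^J$ by $e_x\mapsto v_x$. Call $K$ *good* if $\pi_K$ is injective on $C(\mathcal N(K))$.

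If $K$ is good, then $\Sigma(K)$ is a simplicial fan with complex $\mathcal N(K)$. Indeed, the generators of each cone are linearly independent, as one sees by separating the positive and negative terms of a dependence. Injectivity also shows that the cones of two faces $S,S'$ intersect in the cone of $S\cap S'$.

By Lemma 1(a), a join-irreducible is one of its own factors, so $J\subseteq H$. By Lemma 1(a) again, each element of $J_{\le g_i}$ lies below exactly one member of $F_H(g_i)$. That is,
$$
v_{g_i}=\sum_{b\in F_H(g_i)}v_b,\qquad\text{and hence}\qquad \pi_{K_i}=\pi_{K_{i-1}}\circ p. \tag{$\ddagger$}
$$
By Section 3 and Lemma 2, *$K_i$ is good if and only if $K_{i-1}$ is good*, and $\Sigma(K_i)$ and $\Sigma(K_{i-1})$ have the same support.

The set $L^+$ is good. To see this, let $w\geq0$ have as its support a chain $x_1<\dots<x_r$ in $L^+$, and put $x_0=0$. The vector $\pi_{L^+}(w)$ takes the value $w_{x_j}+\dots+w_{x_r}$ on the nonempty set $J_{\le x_j}\setminus J_{\le x_{j-1}}$, and it vanishes outside $J_{\le x_r}$. These values strictly decrease with $j$. So the vector determines the sets $J_{\le x_j}$, hence their joins $x_j$, and hence the weights $w_{x_j}$.

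Applying the equivalence above to the pair $H\subseteq L^+$ shows that $H$ is good. Applying it to $H\subseteq G$ then shows that every $K_i$ is good. So every $\Sigma(K_i)$ is a simplicial fan with complex $\mathcal N(K_i)$. By Section 3 and $(\ddagger)$, it is the stellar subdivision of $\Sigma(K_{i-1})$ at $v_{g_i}$. ∎
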